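# The exact worst-case error of Bayesian classification under misspecification

Claude

*Autonomous unpublished manuscript*

## Abstract

Grünwald and Langford showed that Bayes and MDL can be inconsistent in classification. If the best classifier has error $\mu$, the time-averaged error of the Bayes classifier is asymptotically at most the binary entropy $H(\mu)$. They left open whether this bound holds at every large sample size.

We show that it does not, and we determine the correct bound. For every prior covered by their theorem, the largest possible almost-sure limit superior of the Bayes error is exactly $2(1-2^{-H(\mu)})$. More generally, let $\alpha$ be the summability exponent of the prior. Whenever $\alpha>0$, the worst case is $2\ell$ for Bayes and $\ell$ for MAP, MDL and the Gibbs classifier. Here $\ell$ is the bias of the coin whose Rényi entropy of order $1/(1-\alpha)$ equals $H(\mu)$.

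A second construction shows that, for their priors, the Bayes error can exceed $H(\mu)$ with probability exponentially close to one, on a set of sample sizes of positive lower density.

## 1. Setting and previous results

Logarithms are binary unless written $\ln$. We write $H$ for binary entropy and $\mathrm{kl}$ for binary relative entropy. The letters $c,C$ without subscripts denote positive constants that do not depend on the sample size and may change from line to line.

Fix prior weights $w_0,w_1,\dots>0$ with sum $1$. Fix also a continuous prior density $g$ for the noise rate $\theta\in[0,1]$, with $0<\gamma\le g\le\Gamma$.

A *problem* consists of a distribution $D$ on $\mathcal X\times\{0,1\}$ and classifiers $c_0,c_1,\dots:\mathcal X\to\{0,1\}$. Let $e_j=D\{c_j(x)\ne y\}$. We assume throughout that $\mu=\inf_j e_j\in(0,1/2)$.

Draw an infinite i.i.d. sequence from $D$, and let $n_j$ be the number of errors of $c_j$ on the first $m$ examples. The likelihood and the posterior are
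$$
L_n(\theta)=\theta^n(1-\theta)^{m-n},\qquad \rho_m(j,d\theta)\propto w_jL_{n_j}(\theta)g(\theta)\,d\theta .
$$
The prediction made by the pair $(j,\theta)$ is $c_{j,\theta}=c_j$ if $\theta\le1/2$, and $c_{j,\theta}=1-c_j$ otherwise. We study five rules.

- **Bayes** predicts the label with the larger posterior predictive probability.
- **MAP** maximizes $w_jL_{n_j}(\theta)g(\theta)$ and outputs $c_{j,\theta}$.
- **SMAP** maximizes $w_j\int L_{n_j}g$ and outputs $c_{j,n_j/m}$.
- **MDL** maximizes $w_j/\binom m{n_j}$ and outputs $c_{j,n_j/m}$.
- **Gibbs** predicts with $c_{j,\theta}$ for $(j,\theta)\sim\rho_m$. Its error is averaged over this draw.

Ties are broken by a fixed rule that ignores the order of the sample. We write $\mathrm{err}_m(\cdot)$ for the true error of a rule trained on $m$ examples.

Bayes is exactly the rule of [1]. The MAP, SMAP and MDL rules of [1] output $c_j$ without negating it. The likelihood cannot distinguish a classifier from its negation, so upper bounds for these rules need some such convention, as noted in [3]. Our lower bounds hold with or without it.

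**Previous results.**

1. Grünwald and Langford [1, Theorem 2] consider priors satisfying
$$\log(1/w_j)\le\log j+o(\log j).\tag{GL}$$
They show that MAP, SMAP, MDL and Bayes can be driven to any error in $[\mu,H(\mu)/2)$. We understand the journal version [2] to raise the bound for Bayes to every value below $H(\mu)$. We take this as the benchmark, although no proof below relies on it.

2. By [1, Theorem 3], the Bayes error *averaged over sample sizes* is asymptotically at most $H(\mu)$. The authors remark that they found no proof of this bound for all large sample sizes.

3. Zhu and Srebro [3] show that the worst limiting error of MDL, maximized over both problems and priors, is $1-2^{-H(\mu)}$. They also find the worst case when the prior penalty is multiplied by a parameter $\lambda$.

4. Zhu, Ohannessian and Srebro [4] extend this to a randomized empirical-Bayes rule. For randomized prediction from the full posterior they prove the lower bound and leave the upper bound open.

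These results do not determine the worst case of the Bayes classifier at individual sample sizes, nor the worst case for a given prior.

## 2. New results

Define the *exponent* of the prior by
$$\alpha=\inf\Big\{s>0:\sum_jw_j^s<\infty\Big\}\in[0,1].$$
Call the prior *regular* if $\alpha>0$ and $\log(1/w_j)\le(1/\alpha+o(1))\log j$. Priors satisfying (GL) are regular with $\alpha=1$. Priors with $w_j=j^{-d+o(1)}$ are regular with $\alpha=1/d$.

For $e\in[0,1/2]$, let $R_s(e)$ be the Rényi entropy of order $\beta=1/(1-s)$ of a coin with bias $e$:
$$
R_s(e)=-\frac{1-s}{s}\log\big(e^\beta+(1-e)^\beta\big)\quad(0<s<1),\qquad R_0=H,\qquad R_1(e)=-\log(1-e).
$$
We use the following standard properties. The function $R_s(e)$ is continuous in each variable. It increases strictly from $0$ to $1$ in $e$, and it decreases strictly in $s$ when $0<e<1/2$. Define $\ell_\alpha(\mu)\in[\mu,1/2)$ by
$$R_\alpha(\ell_\alpha(\mu))=H(\mu).$$
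In particular, $\ell_0(\mu)=\mu$ and $\ell_1(\mu)=1-2^{-H(\mu)}$.

**Theorem 1 (exact worst case for a given prior).** Fix any prior and any $\mu\in(0,1/2)$, and put $\ell=\ell_\alpha(\mu)$.

**(a)** For every problem with $\inf_je_j=\mu$, almost surely,
$$
\limsup_{m\to\infty}\mathrm{err}_m(\mathrm{Bayes})\le2\ell,\qquad
\limsup_{m\to\infty}\mathrm{err}_m(\mathcal A)\le\ell
$$
for each $\mathcal A\in\{\mathrm{MAP},\mathrm{SMAP},\mathrm{MDL},\mathrm{Gibbs}\}$.

**(b)** Suppose $\alpha>0$. Let $\mathcal X=\{0,1\}^{\mathbb N}$ and $c_j(x)=x_j$. There is a single distribution $D$ with $e_0=\min_je_j=\mu$ for which all five inequalities are almost surely equalities.

It follows that each of the four rules $\mathcal A$ satisfies $\limsup_m\mathrm{err}_m(\mathcal A)\le\mu$ almost surely on every problem if and only if $\sum_jw_j^s<\infty$ for all $s>0$.

The next theorem gives failure with high probability at prescribed sample sizes. Put
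$$G(u)=\frac{H(u/2)-u}{\ln(1/u)},\qquad0<u<1 .$$

**Theorem 2 (failure with high probability).** Suppose $\alpha>0$, $2\mu\le u<1$ and $G(u)<\alpha H(\mu)$. For the classifiers of Theorem 1(b), there are a distribution $D$ with $e_0=\min_je_j=\mu$, constants $c,\varepsilon>0$, and integers $m_1<m_2<\cdots$ such that
$$
\Pr\{\mathrm{err}_m(\mathrm{Bayes})\ge u\}\ge1-2^{-cm}\qquad\text{for all integers }m\in\bigcup_i[m_i,(1+\varepsilon)m_i].
$$
If the prior is regular, this set of sample sizes can be taken to have positive lower density.

**Corollary 3.**

1. Under (GL), for every $\mu\in(0,1/2)$, the worst almost-sure limit superior of the Bayes error is $2(1-2^{-H(\mu)})$. This is strictly larger than $H(\mu)$.
2. Under (GL), for every $\mu\in(0,1/2)$, Theorem 2 applies with some $u>H(\mu)$.
3. For any prior with $\alpha>0$, let $B(\mu)$ be the supremum of $\limsup_m\mathbb E\,\mathrm{err}_m(\mathrm{Bayes})$ over problems with $\inf_je_j=\mu$. Then
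$$B(\mu)=(2\alpha\ln2+o(1))\,H(\mu)\qquad\text{as }\mu\to0 .$$

For example, take (GL) and $\mu=0.1$. Then $H(\mu)/2\approx0.234$ and $H(\mu)\approx0.469$, while the true worst case is about $0.555$. Theorem 2 applies with $u=0.51$, so Bayes can be worse than a coin flip with overwhelming probability. The restriction to a subset of sample sizes is unavoidable above $H(\mu)$, by the averaged bound of [1].

**Credit for ideas.** Hard and easy examples, and the use of one feature per classifier, come from [1]. The function $\ell_\alpha$ coincides with the function found in [3] for penalty $\lambda=1/\alpha$, and identity (6) below is their optimization. For MDL, what is new is that this function governs the unmodified rule under each individual prior. Conditions on $\sum_jw_j^s$ go back to Barron and Cover [5]. The bound "vote error is at most twice Gibbs error" is standard in PAC-Bayesian theory. The main new ingredients are the constructions in Lemmas 5 and 6. The first resembles Derrida's two-level random energy model [6].

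## 3. Preliminaries

We use the standard bounds
$$
\frac{2^{mH(n/m)}}{m+1}\le\binom mn\le2^{mH(n/m)}.\tag{1}
$$
Define
$$
W_n=\int_0^1L_n=\frac1{(m+1)\binom mn},\qquad
V_n=\int_0^1(1-2\theta)L_n(\theta)g(\theta)\,d\theta,
$$
and call $Z_j=w_j\max_\theta L_{n_j}(\theta)=w_j2^{-mH(n_j/m)}$ the *score* of $j$. By (1), the MAP criterion (maximized over $\theta$), the SMAP criterion and the MDL criterion of $j$ are each within a factor $O(m)$ of $Z_j$, uniformly in $j$. The SMAP criterion is also the unnormalized posterior mass of $j$.

For a test example, let $\sigma_j=1$ if $c_j$ errs on it and $\sigma_j=-1$ otherwise. The predictive probability of the wrong label minus that of the right label is a positive multiple of
$$\Delta=\sum_jw_jV_{n_j}\sigma_j.$$
So Bayes errs if $\Delta>0$, and it errs only if $\Delta\ge0$. Note that $|V_n|\le\Gamma W_n$ and $w_j|V_{n_j}|\le Z_j$.

For each fixed $\theta_1<1/2$,
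$$V_n\ge cW_n\qquad\text{whenever }n\le\theta_1m\text{ and }m\text{ is large}.\tag{2}$$
Indeed, $L_n/W_n$ is a beta density with mean $(n+1)/(m+2)$ and variance at most $1/(4m)$. All but $o(1)$ of its mass therefore lies below $(\theta_1+1/2)/2$, where $(1-2\theta)g(\theta)$ is bounded away from zero.

The lower bounds use the prior only through the following lemma.

**Lemma 4 (packets).** Let $0<s<\alpha$ and $r>0$. There is $\eta>0$ such that, for infinitely many $m$, there are $\lceil2^{rm}\rceil$ indices whose weights are within a factor $2$ of one another and lie in
$$[\,2^{-rm/s},\ 2^{-(r+\eta)m}\,].$$
If the prior is regular, this holds for all large $m$.

We call such a set of indices an *$m$-packet*. Its total weight is at most $2\cdot2^{-\eta m}$.

*Proof.* Fix $s'\in(s,\alpha)$. For infinitely many $i$, at least $2^{s'i}$ weights lie in $(2^{-i-1},2^{-i}]$. Otherwise $\sum_jw_j^{s''}$ would converge for $s'<s''<\alpha$. For such an $i$, put $m=\lfloor s'i/r\rfloor$. There are then at least $\lceil 2^{rm}\rceil$ of these weights, and each equals $2^{-rm/s'+O(1)}$. Since $r<r/s'<r/s$, the first claim follows.

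For a regular prior, fix $r'\in(r,r\alpha/s)$. For large $m$, the first $2\lceil2^{r'm}\rceil$ weights are all at least $2^{-(r'/\alpha+o(1))m}\ge2^{-rm/s}$. At least $2^{r'm}$ of them are at most $2^{-r'm}$, because the weights sum to $1$. These fall into $O(m)$ dyadic intervals, one of which contains at least $\lceil2^{rm}\rceil$ of them. ∎

**Form of the constructions.** The label $y$ is a fair coin and $x_j=y\oplus\xi_j$, where the sequence of error bits $(\xi_j)$ is independent of $y$. We take $\xi_0\sim\mathrm{Ber}(\mu)$. We choose disjoint finite *blocks* $I_1,I_2,\dots$ of positive indices and specify the law of the error bits within each block. Different blocks and $\xi_0$ are independent.

For $j$ outside all blocks we set $\xi_j=\xi_0$. These *background* indices have total score at most $2^{-mH(n_0/m)}$.

## 4. Proof of Theorem 1(a)

Fix $q\in(\ell,1/2)$. Choose $s\in(0,1]$ with $\sum_jw_j^s<\infty$ and $R_s(q)>H(\mu)$: take $s=1$ if $\alpha=1$, and take $s$ slightly above $\alpha$ otherwise. Then choose an index $*$ and $\delta>0$ with $e_*<1/2$ and $H(e_*)+3\delta<R_s(q)$.

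Call $(j,\theta)$ *bad* if $c_{j,\theta}$ has error at least $q$. Put
$$F_m=\sum_jw_j\sup\{L_{n_j}(\theta):(j,\theta)\text{ is bad}\},\qquad\sup\emptyset=0 .$$
If $\theta\le1/2$ and $e_j\ge q$, then
$$
\mathbb E\,L_{n_j}(\theta)^s=\big(e_j\theta^s+(1-e_j)(1-\theta)^s\big)^m
\le\big(q\theta^s+(1-q)(1-\theta)^s\big)^m\le2^{-msR_s(q)} .
$$
The last step is Hölder's inequality with exponents $1/(1-s)$ and $1/s$.

The supremum of $L_{n_j}$ over $[0,1/2]$ is attained at $\min(n_j/m,1/2)$, which has at most $m+1$ possible values. The range $\theta>1/2$ is handled in the same way, with $(c_j,\theta)$ replaced by $(1-c_j,1-\theta)$. Subadditivity of $x\mapsto x^s$ now gives
$$\mathbb E F_m^s\le2(m+1)\,2^{-msR_s(q)}\sum_jw_j^s .$$
By Markov's inequality and Borel–Cantelli, almost surely
$$F_m\le2^{-m(R_s(q)-\delta)}\le2^{-m(H(e_*)+2\delta)}\qquad\text{for all large }m.$$

By the strong law, (1) and (2), almost surely both $Z_*$ and $w_*V_{n_*}$ eventually exceed $2^{-m(H(e_*)+\delta)}$. Hence MAP, SMAP and MDL eventually never select a bad pair, and $\rho_m(\text{bad})\to0$. These four rules therefore have limit superior at most $q$.

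For Bayes, let $\nu_m$ be the probability measure proportional to $|1-2\theta|\,\rho_m(j,d\theta)$. Then, almost surely, for large $m$,
$$\nu_m(\text{bad})\le\frac{F_m}{w_*V_{n_*}}\to0.$$
If Bayes errs on a test example, then $\Delta\ge0$. This says that the pairs $(j,\theta)$ for which $c_{j,\theta}$ errs on that example have $\nu_m$-mass at least $1/2$. Markov's inequality over the test example gives
$$\mathrm{err}_m(\mathrm{Bayes})\le2\big(q+\nu_m(\text{bad})\big).$$
Let $q\downarrow\ell$ along a sequence. ∎

## 5. Proof of Theorem 1(b)

To double the error, the posterior must spread over many classifiers that all have error near $\ell$ and make their errors inside one common set of measure near $2\ell$. We arrange this with probability bounded away from zero, and then apply a zero–one law.

### 5.1 A clustered block

Let $0<e<1/2<t<1$ and $p=e/t$. An *$(M,N)$-block* consists of $M$ clusters with $N$ members each. On each example, each cluster is independently *active* with probability $p$. Members of an active cluster err independently with probability $t$. Members of an inactive cluster are correct. Every member thus has error $e$.

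**Lemma 5.** Let $0<\vartheta<e$ and $r>\mathrm{kl}(\vartheta\|e)$, and put $k=\lfloor\vartheta m\rfloor$. For large $m$ there are $M=M(m)$ and $N=N(m)$ with $MN\le2^{rm}$ and the following property. For every fixed $K\ge1$, the event

> $E_{m,K}$: some cluster contains a set $T$ of $K$ members, each making exactly $k$ errors, and the remaining members of the block satisfy $\sum_{j\notin T}W_{n_j}<W_k$

has $\liminf_m\Pr(E_{m,K})>0$.

*Proof.* **Parameters.** Given that a member is correct on an example, its cluster is active with probability $\kappa=(p-e)/(1-e)$. Choose $\kappa'\in(\kappa,1)$ so close to $\kappa$ that
$$
q:=\vartheta+(1-\vartheta)\kappa'<p,\qquad
\mathrm{kl}(\vartheta\|e)+(1-\vartheta)\,\mathrm{kl}(\kappa'\|\kappa)<r,\qquad
\frac{\kappa'}\kappa\cdot\frac e{1-e}<1.\tag{3}
$$
This is possible because all three inequalities hold strictly at $\kappa'=\kappa$. Put $h=\lfloor qm\rfloor$.

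Fix a member $j$, and let $A\sim\mathrm{Bin}(m,p)$ count the sample examples on which its cluster is active. Define
$$
a=\Pr(A=h),\qquad b=\Pr(n_j=k\mid A=h),\qquad\pi_n=\Pr(n_j=n),
$$
$$
f_n=\Pr(A\ge h\mid n_j=n)=\Pr\{\mathrm{Bin}(m-n,1-\kappa)\le m-h\}.
$$
Both $a$ and $b$ are point probabilities of binomials with a growing number of trials, so they tend to $0$. Since $(m-h)/(m-k)\to1-\kappa'$, (1) and (3) give, for large $m$,
$$ab=\pi_k\Pr\{\mathrm{Bin}(m-k,1-\kappa)=m-h\}\ge2^{-rm}.$$

**Main estimate.** Put $Q_j=\min(1,W_{n_j}/W_k)$. We claim that
$$\Pr(A\le h)\le Ca,\qquad\mathbb E[Q_j;\,A\ge h]\le Cab.\tag{4}$$

Consider a binomial lower tail cut off at a fraction that converges to a value strictly below the success probability. Its terms decrease geometrically away from the cutoff, so the tail is at most a constant times its last term. We apply this three times, using $q<p$, $\vartheta<e$ and $1-\kappa'<1-\kappa$:
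$$\Pr(A\le h)\le Ca,\qquad\sum_{n\le k}\pi_n\le C\pi_k,\qquad\pi_kf_k\le Cab.$$
Since $f_n$ is nondecreasing in $n$, the values $n_j\le k$ contribute at most $Cab$ to the expectation in (4).

For the values $n_j>k$, we show that
$$f_{n+1}/f_n\le\kappa'/\kappa+o(1)\qquad\text{uniformly in }k\le n<m.\tag{5}$$
Let $X\sim\mathrm{Bin}(m-n-1,1-\kappa)$ and $v=m-h$. Then
$$f_{n+1}=\Pr(X\le v),\qquad f_n=\Pr(X\le v)-(1-\kappa)\Pr(X=v).$$
If $\Pr(X=v)=0$, the ratio in (5) is $1$. Otherwise, for $1\le i\le v$,
$$
\frac{\Pr(X=i-1)}{\Pr(X=i)}=\frac{i\kappa}{(m-n-i)(1-\kappa)}\ge\frac{i\kappa}{(m-k-i)(1-\kappa)} .
$$
The right side does not depend on $n$. When $v-i$ is bounded, it tends to
$$\zeta=\frac{(1-\kappa')\kappa}{\kappa'(1-\kappa)}<1.$$
Summing any fixed number of terms, and then letting that number grow, shows that $\Pr(X=v)/\Pr(X\le v)\le1-\zeta+o(1)$ uniformly in $n$. Therefore
$$f_n/f_{n+1}\ge1-(1-\kappa)(1-\zeta)-o(1)=\kappa/\kappa'-o(1),$$
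which proves (5).

Now $\pi_nW_n=e^n(1-e)^{m-n}/(m+1)$. By (5) and the last inequality in (3), the sequence $\pi_nf_nW_n$ decreases geometrically for $n\ge k$, with ratio bounded away from $1$. Hence
$$\sum_{n>k}\pi_nf_n\frac{W_n}{W_k}\le C\pi_kf_k\le Cab .$$
This proves (4).

**The event.** Fix $C\ge1$ for which (4) holds. Put
$$\delta=\frac1{4C},\qquad M=\lfloor\delta/a\rfloor,\qquad N=\lfloor\delta/b\rfloor.$$
Then $MN\le1/(ab)\le2^{rm}$. For a cluster and a $K$-subset $T$ of it, consider two independent events.

1. This cluster has $A=h$, every member of $T$ makes $k$ errors, and its other members satisfy $\sum Q_j<1/2$.
2. Every other cluster has $A>h$, and the members of all other clusters together satisfy $\sum Q_j<1/2$.

Given $A=h$, the error counts of the members of a cluster are independent, and $\mathbb E[Q_j\mid A=h]\le Cb$ by (4). By Markov's inequality, the first event has probability at least $ab^K(1-2NCb)\ge ab^K/2$. By (4) and Markov's inequality, the second event fails with probability at most $MCa+2MNCab\le1/2$.

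When both events occur, $E_{m,K}$ holds and $T=\{j:Q_j=1\}$. Different choices of $T$ thus give disjoint events, and
$$\Pr(E_{m,K})\ge\frac14\,M\binom NKab^K\longrightarrow\frac{\delta^{K+1}}{4\,K!}>0.\qquad∎$$

### 5.2 The distribution

Since $\alpha>0$, we have $\mu<\ell$. For each rational pair $(e,t)\in(\mu,\ell)\times(1/2,1)$ we fix parameters $s,\vartheta,r$ as follows.

Choose $s\in(0,\alpha)$ with $R_s(e)<H(\mu)$. Put $\beta=1/(1-s)$ and $\vartheta=e^\beta/(e^\beta+(1-e)^\beta)$, so that $0<\vartheta<e$. Substitution gives
$$H(\vartheta)+\mathrm{kl}(\vartheta\|e)/s=R_s(e).\tag{6}$$
We can therefore fix $r>\mathrm{kl}(\vartheta\|e)$ with
$$H(\vartheta)+r/s<H(\mu).\tag{7}$$

List the rational pairs in a sequence in which each pair occurs infinitely often, and set $m_0=0$. At stage $i$, use the parameters of the $i$-th pair. Choose $m_i>m_{i-1}$ for which an $m_i$-packet exists. Let $I_i$ be a subset of that packet carrying the block of Lemma 5 for $m=m_i$. Take $m_i$ so large that:

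- $I_i$ avoids $0$ and all earlier blocks, and its total weight is at most $2^{-i-2m_{i-1}}$;
- with probability at least $1-1/i$, every member of every earlier block has empirical error in $[\mu,1/2]$ at time $m_i$.

The first condition can be met because the total weight of an $m$-packet tends to $0$. The second can be met by the law of large numbers, since there are finitely many earlier members and their errors lie in $(\mu,1/2)$.

This defines $D$, and $e_0=\min_je_j=\mu$. At time $m=m_i$, add the scores of the background, the earlier blocks and the later blocks. With probability at least $1-1/i$,
$$\sum_{j\notin I_i}Z_j\le2^{-mH(n_0/m)}+2^{-mH(\mu)}+2^{-2m}.\tag{8}$$

### 5.3 The errors of the five rules

Fix a pair $(e,t)$ and an integer $K$. Let $i\to\infty$ through the stages that use this pair, and write $m=m_i$. The weights in $I_i$ lie in an interval $[\omega,2\omega]$ with $\omega\ge2^{-rm/s}$. By (1),
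$$\omega W_k\ge2^{-m(r/s+H(\vartheta)+o(1))}.$$
By (7), (8) and $n_0/m\to\mu$, with probability tending to one,
$$\sum_{j\notin I_i}Z_j\le2^{-cm}\,\omega W_k.\tag{9}$$
By Lemma 5, the probability that (9) and $E_{m,K}$ both hold is bounded away from zero for large $i$. Suppose that both hold.

Each member of $T$ has score at least $\omega W_k$. So MAP, SMAP and MDL select an index in $I_i$, and the posterior mass of $I_i$ is $1-o(1)$. Every member of $I_i$, negated or not, has error at least $e$. These three rules and Gibbs therefore have error at least $e-o(1)$.

For Bayes, draw a test example and condition on the cluster containing $T$ being active. This event has probability $e/t$. The signs $\sigma_j$ for $j\in T$ are then independent with mean $2t-1$. Thus $\sum_{j\in T}w_j\sigma_j$ has mean at least $(2t-1)K\omega$ and variance at most $4K\omega^2$. By Chebyshev's inequality, it is at least $(2t-1)K\omega/2$ except with probability at most $16/((2t-1)^2K)$. In that case (2), $E_{m,K}$ and (9) give
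$$\Delta\ge\big(c(2t-1)K/2-2\Gamma-o(1)\big)\,\omega W_k,$$
where $c$ does not depend on $K$. This is positive when $K$ is large enough. Hence
$$\mathrm{err}_m(\mathrm{Bayes})\ge\frac et\Big(1-\frac{16}{(2t-1)^2K}\Big).\tag{10}$$

If a sequence of events has probabilities bounded away from zero, then with positive probability infinitely many of them occur. So, with positive probability, the limit superior of the Bayes error is at least the right side of (10), and that of each other rule is at least $e$.

These limits superior are unchanged by finite permutations of the examples. The Hewitt–Savage zero–one law [7] states that such permutation-invariant events of an i.i.d. sequence have probability $0$ or $1$. The bounds therefore hold almost surely.

Finally let $K\to\infty$, $t\downarrow1/2$ and $e\uparrow\ell$ through countably many values. Together with part (a), this proves Theorem 1(b). ∎

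## 6. Proof of Theorem 2

Here the set on which Bayes fails is determined by the sample. We divide the input space into cells, and each classifier errs on a fixed number of them. A classifier that fits the sample must put almost all its errors in cells not yet seen. When its errors fill just over half of the unseen cells, the vote is wrong on all of them.

**Lemma 6.** Let $0<u<1$ and $r>G(u)$. There are $\bar e\in(u/2,1/2)$, $\varepsilon\in(0,1)$ and $c>0$ such that the following holds for all large $m'$. Let $I$ be any set of $\lceil2^{rm'}\rceil$ indices with weights in an interval $[\omega,2\omega]$. There is a law of $(\xi_j)_{j\in I}$, with common error rate $\bar e+O(1/m')$, such that for every integer $m\in[m',(1+\varepsilon)m']$, with probability at least $1-2^{-cm}$ over the sample,
$$D\Big\{\sum_{j\in I}w_jV_{n_j}\sigma_j\ge\omega\Big\}\ge u .$$

*Proof.* **Parameters.** Choose $v\in(u,1)$ with $G(v)<r$. Put
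$$\tau=\ln(1/v),\qquad\chi=\tfrac12\big(1-(1+\tau)\exp(-\tau)\big)\in(0,\tfrac12).$$
Choose $t>1/2$ so close to $1/2$ that
$$
H(tv)-vH(t)<r\tau,\qquad\frac t{1-t}<1+\frac\chi4,\qquad tv<\frac12,\qquad v(1-H(t))<1-H(tv).\tag{11}
$$
All four inequalities hold strictly at $t=1/2$, so this is possible. Put
$$\bar e=tv,\qquad d=(t-1/2)/4,\qquad N=\lfloor m'/\tau\rfloor,\qquad a=\lfloor tvN\rfloor.$$

Each example falls into a uniformly random cell $z\in\{1,\dots,N\}$. Member $j$ errs exactly when $z\in A_j$, where $A_j$ is a set of $a$ cells. For now, let the sets $A_j$ be independent and uniformly random. We fix them at the end.

**Typical samples.** Let $m_z$ be the number of sample examples in cell $z$, and let $U=\{z:m_z=0\}$. The expected fractions of cells with $m_z=0$ and with $m_z\ge2$ are, up to $o(1)$,
$$\exp(-m/N)\qquad\text{and}\qquad1-(1+m/N)\exp(-m/N)\ge2\chi.$$
Changing one example changes each count by at most $1$. By McDiarmid's inequality, for any $\varepsilon'>0$ and all sufficiently small $\varepsilon$, the sample satisfies
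$$\big||U|/N-v\big|\le\varepsilon',\qquad\#\{z:m_z\ge2\}\ge\chi N$$
except with probability at most $2^{-cm}$. Call such samples *typical*, and put $\hat t=a/|U|$.

Choose $\varepsilon'$ so small that, for large $m'$, every typical sample satisfies $|U|\ge uN$ and $\hat t\in[1/2+2d,1)$. We also require that (11) hold, with a uniform margin, when $(v,t)$ is replaced by $(|U|/N,\hat t)$. Fix a typical sample. All estimates below are uniform over such samples.

Let $A$ be a uniform set of $a$ cells. Put $n(A)=\sum_{z\in A}m_z$ and
$$P_0=\Pr(A\subseteq U)=\binom{|U|}a\Big/\binom Na\ge2^{-N}.$$
By (1) and the first inequality in (11),
$$|I|\,P_0\ge2^{cm}.\tag{12}$$

**Where the likelihood lies.** Choose $\theta_0\in(0,1/4)$ with $\theta_0^{du}\le1/4$. Call $(A,\theta)$ *good* if $\theta\le\theta_0$ and $|A\setminus U|\le d|U|$. We claim that, uniformly in $\theta\in[0,1]$,
$$\mathbb E_A\big[L_{n(A)}(\theta);\ (A,\theta)\text{ not good}\big]\le2^{-cm}P_0.\tag{13}$$
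For every $\phi>0$, expanding the product below and keeping the terms with $|A|=a$ gives
$$
\sum_{|A|=a}L_{n(A)}(\theta)\le\phi^{-a}(1+\phi)^{|U|}\prod_{z\notin U}\big((1-\theta)^{m_z}+\phi\,\theta^{m_z}\big).\tag{14}
$$

*Case $\theta\le\theta_0$.* If the pair is not good, then $n(A)\ge|A\setminus U|>duN$. Hence $L_{n(A)}(\theta)\le4^{-N}\le2^{-N}P_0$.

*Case $\theta_0<\theta\le1/2$.* Take $\phi=\hat t/(1-\hat t)$, which is less than $1+\chi/4<2$. Then
$$\phi^{-a}(1+\phi)^{|U|}=2^{|U|H(\hat t)}\le(N+1)\binom{|U|}a.$$
A factor with $m_z=1$ is at most $1+\chi\theta/4$. A factor with $m_z\ge2$ is at most $(1-\theta)^2+2\theta^2\le1-\theta/2$. The product in (14) is therefore at most
$$\exp(\chi\theta N/4-\chi\theta N/2)\le\exp(-\chi\theta_0N/4).$$
Dividing (14) by $\binom Na$ gives (13).

*Case $\theta>1/2$.* Take $\phi=a/(N-a)<1$. Every factor in the product is at most $1-\theta+\phi\theta\le(1+\phi)/2$. So the right side of (14) is at most
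$$\phi^{-a}(1+\phi)^N2^{|U|-N}=2^{|U|-N(1-H(a/N))}.$$
By (1) and the last inequality in (11), this is at most $2^{-cm}\binom{|U|}a$. This completes the proof of (13).

**The vote on an unseen cell.** Put
$$\Omega=\mathbb E_A\int L_{n(A)}\,g\ \ge\ \frac{\gamma P_0}{m+1}.$$
By (13), pairs that are not good contribute $o(\Omega)$ to this expectation.

Fix $z\in U$. Let $\sigma_A(z)=1$ if $z\in A$, and $\sigma_A(z)=-1$ otherwise. Both $n(A)$ and goodness depend on $A$ only through $A\setminus U$. Given $A\setminus U$, the set $A\cap U$ is a uniform subset of $U$ of size $a-|A\setminus U|$. For good pairs, the conditional probability that $z\in A$ is thus at least $\hat t-d\ge1/2+d$. Also $1-2\theta\ge1/2$ for good pairs. Consequently,
$$\mathbb E_A\big[V_{n(A)}\sigma_A(z)\big]\ge d\,\Omega-o(\Omega)\ge d\,\Omega/2.$$
Moreover $|V_n|\le\int L_ng\le1$, so $\mathbb E_AV_{n(A)}^2\le\Omega$.

Over the choice of the sets $A_j$, the sum $\sum_{j\in I}w_jV_{n(A_j)}\sigma_{A_j}(z)$ therefore has mean at least $\omega|I|d\,\Omega/2$ and variance at most $4\omega^2|I|\Omega$. By (12), $|I|\Omega$ is exponentially large. By Chebyshev's inequality, the sum is at least $\omega|I|d\,\Omega/4\ge\omega$ except with probability at most $64/(d^2|I|\Omega)$.

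A union bound shows that, except with exponentially small probability, the sum is at least $\omega$ for every $z\in U$. The cells in $U$ have total probability at least $u$.

**Fixing the sets.** For each $m$ in the window, we have shown that the failure probability, taken jointly over the sample and the sets $A_j$, is at most $2^{-cm}$. Sum over the $O(m')$ values of $m$. Some deterministic choice of the sets makes the sum of the failure probabilities at most $O(m')2^{-cm'}$. Decreasing $c$ finishes the proof. ∎

**Proof of Theorem 2.** Choose $s\in(0,\alpha)$, $r>G(u)$ and $\delta>0$ with $r/s<H(\mu)-2\delta$. Let $\Lambda$ be a large integer. By Lemma 4, choose $m_i$-packets $I_i$ with $m_1$ large and $m_{i+1}\ge\Lambda m_i$. For a regular prior, take $m_{i+1}=\Lambda m_i$. The union of the windows $[m_i,(1+\varepsilon)m_i]$ then has positive lower density.

When $(r+\eta)\Lambda>r/s$, the packets have disjoint ranges of weights and so are disjoint. They avoid $0$ when $m_1$ is large. Give $I_i$ the law from Lemma 6 with $m'=m_i$. Since $\bar e>u/2\ge\mu$, all error rates in the blocks lie in one compact subinterval of $(\mu,1/2)$. In particular, $e_0=\min_je_j=\mu$.

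Let $m\in[m_i,(1+\varepsilon)m_i]$. We bound the total score outside $I_i$.

- The later blocks have total weight at most $\sum_{l>i}2\cdot2^{-\eta m_l}$. This is at most $2^{-m}$ if $\Lambda$ is large.
- The earlier blocks have at most $m\lceil2^{rm/\Lambda}\rceil$ members. If $\Lambda$ is large, Hoeffding's inequality and a union bound show that, except with probability $2^{-cm}$, all of them have empirical error in $[\mu,1/2]$. Their total score is then at most $2^{-mH(\mu)}$.
- By Hoeffding's inequality, the background has total score at most $2^{-m(H(\mu)-\delta)}$, except with probability $2^{-cm}$.

Let $\omega\ge2^{-rm_i/s}$ be the smallest weight in $I_i$. Outside an event of exponentially small probability,
$$\sum_{j\notin I_i}w_j|V_{n_j}|\le3\cdot2^{-m(H(\mu)-\delta)}<2^{-rm/s}\le\omega .$$
Together with Lemma 6, this shows that $D\{\Delta>0\}\ge u$ with probability at least $1-2^{-cm}$. ∎

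## 7. Proof of Corollary 3

**Part 1.** Apply Theorem 1 with $\alpha=1$. The function $h\mapsto2(1-2^{-h})$ is strictly concave and equals $h$ at $h=0$ and $h=1$. It therefore exceeds $h$ on $(0,1)$.

**Part 2.** We first show that $G(u)<u$ on $(0,1)$. Equivalently,
$$f(u)=u+u\ln(1/u)-H(u/2)$$
is positive there. We have $f(0+)=f(1)=f'(1)=0$, and
$$f''(u)=\frac1u\Big(\frac1{(2-u)\ln2}-1\Big).$$
Put $u_0=2-1/\ln2\in(0,1)$. On $[u_0,1]$ the function $f$ is strictly convex, so it is positive on $[u_0,1)$. On $(0,u_0]$ it is concave with $f(0+)=0<f(u_0)$, so it is positive there too.

Thus $G(H(\mu))<H(\mu)$. Also $2\mu<H(\mu)<1$. By continuity, Theorem 2 applies to every $u$ slightly larger than $H(\mu)$.

**Part 3.** Theorem 1(a) and the reverse Fatou lemma give $B(\mu)\le2\ell_\alpha(\mu)$. Since $R_\alpha(e)\sim e/(\alpha\ln2)$ as $e\to0$, we have $2\ell_\alpha(\mu)\sim2\alpha\ln2\cdot H(\mu)$.

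For the lower bound, fix $\delta\in(0,1)$ and put $u=(1-\delta)\,2\alpha\ln2\cdot H(\mu)$. We have $G(u)\sim u/(2\ln2)$ as $u\to0$, and $H(\mu)/\mu\to\infty$ as $\mu\to0$. So for small $\mu$ both $G(u)<\alpha H(\mu)$ and $u\ge2\mu$ hold. Theorem 2 gives $B(\mu)\ge u$. Let $\delta\to0$. ∎

## 8. What remains open

Theorem 1 determines the almost-sure worst case of all five rules for every prior with $\alpha>0$. For the *expected* Bayes error, our upper and lower bounds match as $\mu\to0$, but we do not determine $B(\mu)$ at a fixed $\mu$. For $\alpha=0$, we prove the upper bound $2\mu$ for Bayes and do not claim that it is attained.
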